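\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true, linkcolor=blue]{hyperref}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}{Construction}
\newtheorem*{definition*}{Definition}

\DeclareMathOperator{\psr}{psr}

\title{Saturated Partial Embeddings via Maximum Matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The plane-saturation ratio $\psr(G)$ of a planar graph $G$ is the smallest fraction of its edges that can appear in a crossing-free partial drawing which admits no further edge. Clifton and Salia proved that $\psr(G)>1/16$ when $G$ is twin-free, and that this constant is optimal. We give a short proof, in which one application of the Tutte--Berge formula replaces their classification of the components of the drawing. The proof gives the optimal bound $\psr(G)>1/(9+k_1+6k_2)$ whenever, for $i=1,2$, at most $k_i$ vertices of degree $i$ share a neighborhood. This includes the values of $k_1$ and $k_2$ that Clifton and Salia left as a conjecture.
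\end{abstract}

\section{Introduction}

Saturation problems ask how few edges a graph can have if it is edge-maximal with respect to some property. For forbidden cliques, they go back to Zykov~\cite{Z} and to Erd\H{o}s, Hajnal, and Moon~\cite{EHM}. Kyn\v{c}l, Pach, Radoi\v{c}i\'c, and T\'oth~\cite{KPRT} studied such problems for simple topological graphs. In 2024, Clifton and Salia~\cite{CS} introduced a version in which a given planar graph is drawn edge by edge, on unlabeled vertices, until the drawing cannot be continued. The following variant of their first example shows that this can happen very early.

\begin{example}\label{ex:twins}
Let $i\in\{1,2\}$ and $n\ge 4$, and let $G$ be the disjoint union of a triangle and $K_{i,n}$. Draw a triangle with $K_{i,3}$ inside it and $n-3$ isolated vertices outside it. However this drawing is identified with a subgraph of $G$, every missing edge joins a vertex inside the triangle to a vertex outside it. So the drawing is stuck after $3+3i$ of the $3+in$ edges.
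\end{example}

\begin{definition*}[\cite{CS}]
Let $G$ be a planar graph with at least one edge, and let $H$ be a plane graph isomorphic to a subgraph of $G$. We call $H$ a \emph{plane-saturated subgraph} of $G$ if no edge, with old or new endpoints, can be drawn into $H$ without crossings so that the result is still isomorphic to a subgraph of $G$. The \emph{plane-saturation ratio} $\psr(G)$ is the least value of $e(H)/e(G)$ among all such $H$.
\end{definition*}

Two vertices are \emph{twins} if their neighborhoods are equal. Example~\ref{ex:twins} relies on having many twins of degree $1$ or $2$, and the main theorem of~\cite{CS} determines what happens in their absence.

\begin{theorem}[Clifton and Salia]\label{thm:twinfree}
If a planar graph $G$ has no twins of degree $1$ or $2$, then $\psr(G)>1/16$. For each $\epsilon>0$, some twin-free planar graph $G$ has $\psr(G)<1/16+\epsilon$.
\end{theorem}

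More generally, let $\mathcal{G}_{k_1,k_2}$ consist of the planar graphs in which, for $i=1,2$, no set is the neighborhood of more than $k_i$ vertices of degree $i$. We prove the following.

\begin{theorem}\label{thm:general}
Let $k_1,k_2$ be non-negative integers. Every $G\in\mathcal{G}_{k_1,k_2}$ satisfies
\[
\psr(G)>\frac{1}{9+k_1+6k_2}.
\]
For each $\epsilon>0$, some $G\in\mathcal{G}_{k_1,k_2}$ has $\psr(G)<\frac{1}{9+k_1+6k_2}+\epsilon$.
\end{theorem}

Clifton and Salia proved the second statement in full. They proved the first when $k_1\ge1$ and $(k_1,k_2)\ne(1,0),(2,0)$, and conjectured it in the remaining cases. They singled out the case $k_1=k_2=0$, which now follows.

\begin{corollary}\label{cor:mindeg}
Every planar graph $G$ of minimum degree at least $3$ has $\psr(G)>1/9$.
\end{corollary}

Later work by Clifton and Simon~\cite{CSi} and by Bar\'at, Bl\'azsik, Keszegh, and Zheng~\cite{BBKZ} concerns maximal planar graphs. The latter authors give a short proof that a plane-saturated subgraph of an $n$-vertex maximal planar graph has at least $(n+4)/6$ edges, which is a ratio of about $1/18$ for that class. We know of no earlier proof of Theorem~\ref{thm:twinfree} other than the original one.

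That proof adjusts the position of $H$ in $G$ in two phases, sorts the components of $H$ into fourteen types, and combines two different estimates of $e(G)$. We instead take one pendant edge from each tree component of $H$ and show that these edges form a maximum matching in a suitable subgraph of $G$. The Tutte--Berge formula then supplies all the structure needed for a single count.

Several ingredients come from~\cite{CS}: the extremal construction, the reduction in Lemma~\ref{lem:reduction}, the idea of moving leaves of $H$ to free an edge of $G$, and the use of auxiliary planar graphs to count vertices by degree. Combining the Tutte--Berge formula with the edge bound for bipartite planar graphs is a standard way to find large matchings in planar graphs; see Nishizeki and Baybars~\cite{NB}. The new steps are Lemmas~\ref{lem:maximum} and~\ref{lem:X}.

All graphs are finite and simple. We write $v(G)$ and $e(G)$ for the numbers of vertices and edges of $G$, $G[S]$ for the subgraph induced by $S$, and $\sqcup$ for disjoint union. For a matching $M$, the set of vertices it covers is $V(M)$. An \emph{embedding} of $H$ in $G$ is an injection $V(H)\to V(G)$ that maps edges to edges. As in~\cite{CS}, the \emph{skeleton} of $H$ is what remains after its isolated vertices are deleted. By Euler's formula, a planar graph on $n\ge1$ vertices has at most $3n-3$ edges, and at most $2n$ if it is bipartite. We also use two classical facts about matchings in an arbitrary graph $\Gamma$.
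\begin{itemize}
\item \emph{Berge's augmenting path theorem}~\cite{B57}. If a matching $M$ of $\Gamma$ is not of maximum size, then $\Gamma$ has a matching $M'$ with $|M'|=|M|+1$ and $V(M)\subseteq V(M')$.
\item \emph{The Tutte--Berge formula}~\cite{T,B58}. The size of a maximum matching of $\Gamma$ is the minimum over $U\subseteq V(\Gamma)$ of $|U|+\sum_Q\lfloor v(Q)/2\rfloor$, where $Q$ ranges over the components of $\Gamma-U$.
\end{itemize}

Section~\ref{sec:general} proves Theorem~\ref{thm:general}, with the construction in Subsection~\ref{sub:upper} and the lower bound in Subsection~\ref{sub:lower}. Section~\ref{sec:twinfree} deduces Theorem~\ref{thm:twinfree}, and Section~\ref{sec:conclusion} contains some final remarks.

\section{Proof of Theorem~\ref{thm:general}}\label{sec:general}

Fix $k_1,k_2\ge0$ and put $c=9+k_1+6k_2$.

\subsection{Construction for the upper bound}\label{sub:upper}

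\begin{construction}[\cite{CS}]\label{con:wheel}
For $m\ge c$, let $D$ be the plane triangulation formed by an $m$-cycle, the \emph{rim}, and two nonadjacent \emph{hubs} joined to all rim vertices. It has $m+2$ vertices, $3m$ edges, and $2m$ faces. Add the following \emph{new} vertices: $k_1$ of degree $1$ at each vertex of $D$, $k_2$ of degree $2$ joined to the ends of each edge of $D$, and one of degree $3$ joined to the corners of each face of $D$. Finally add a disjoint $K_4$, and call the result $G_m$.
\end{construction}

We have $G_m\in\mathcal{G}_{k_1,k_2}$ and
\[
e(G_m)=3m+k_1(m+2)+6k_2m+6m+6>cm.
\]
The second statement of Theorem~\ref{thm:general} follows by taking $m$ large in the next claim.

\begin{claim}\label{claim:upper}
$\psr(G_m)<\frac1c+\frac3m$.
\end{claim}

\begin{proof}
Draw $K_4$ in the plane. Put an $m$-cycle in one face, two disjoint stars $K_{1,c}$ in a second, and enough isolated vertices in a third to reach $v(G_m)$ vertices. This plane graph $H$ embeds in $G_m$, since each hub has at least $m\ge c$ new neighbors and no new vertex is adjacent to both hubs.

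Consider any embedding of $H$ in $G_m$. Every vertex other than a hub has degree at most $8+k_1+4k_2<c$, so the centers of the stars go to the hubs. The image of the $m$-cycle therefore consists of rim vertices and new vertices, and each new vertex on it lies between two adjacent rim vertices. Bypassing the new vertices leaves a cycle, on at least $m/2>3$ vertices, contained in the rim. This must be the whole rim, so the image was the rim to begin with. Since $G_m-V(D)$ consists of a $K_4$ and isolated vertices, the $K_4$ of $H$ goes to that $K_4$. The leaves and isolated vertices of $H$ go to the new vertices.

Thus every unused edge of $G_m$ joins a rim vertex to a hub or a new vertex, or else joins a hub to a new vertex that belongs to neither star. In each case, the corresponding vertices of $H$ lie in different faces of the $K_4$. Hence $H$ is plane-saturated, and
\[
\psr(G_m)<\frac{m+2c+6}{cm}<\frac1c+\frac3m.\qedhere
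\]
\end{proof}

\subsection{Lower Bound Proof}\label{sub:lower}

Let $H$ be a plane-saturated subgraph of $G\in\mathcal{G}_{k_1,k_2}$, and let $F$ be its skeleton. We must show that $e(G)<c\,e(F)$. The definition of saturation allows edges with new endpoints, so we may add isolated vertices to $H$ until $v(H)=v(G)$.

\subsubsection{Preliminaries}

The drawing of $H$ is used only in the following lemma.

\begin{lemma}\label{lem:reduction}
If $G$ contains a copy of $F\sqcup K_2$, then $e(G)\le 6e(F)$.
\end{lemma}

\begin{proof}
Under this hypothesis, joining any two isolated vertices of $H$ gives a graph that embeds in $G$. By saturation, each face of $F$ contains at most one isolated vertex of $H$. If $F$ has $f$ faces and $s$ components, then $s\le e(F)$, and Euler's formula gives
\[
v(G)\le v(F)+f=e(F)+s+1\le 2e(F)+1.
\]
Therefore $e(G)\le 3v(G)-3\le 6e(F)$.
\end{proof}

Since $c>6$ and $e(G)>0$, we may assume that \emph{$G$ contains no copy of $F\sqcup K_2$}. From now on, we identify $F$ with one fixed copy of it in $G$.

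In each component $T$ of $F$ that is a tree, choose a leaf $u_T$ and let $v_T$ be its neighbor in $T$. Define
\[
M=\{u_Tv_T : T\text{ a tree component}\},\qquad
W=V(F)\setminus V(M),\qquad
B=\{v_T : v(T)\ge3\}.
\]
A tree has one edge fewer than it has vertices, and any other component has at least as many edges as vertices. Hence
\begin{equation}\label{eq:budget}
|W|+|M|=v(F)-|M|\le e(F).
\end{equation}
Let $G^*$ be obtained from $G-W$ by deleting all edges with both ends in $B$. No $u_T$ lies in $B$, so $M$ is a matching of $G^*$.

\begin{lemma}\label{lem:maximum}
$M$ is a maximum matching of $G^*$.
\end{lemma}

\begin{proof}
The graph $F$ arises from $F[W\cup B]$ by attaching one pendant edge at each vertex of $B$ and adding $|M|-|B|$ components $K_2$. If $M$ is not maximum, Berge's theorem gives a matching $M'$ of $G^*$ that has $|M|+1$ edges and covers $B$. No edge of $M'$ meets $W$ or has both ends in $B$. So adding $M'$ to $F[W\cup B]$ attaches one pendant edge at each vertex of $B$ and adds $|M|-|B|+1$ components $K_2$. The result is a copy of $F\sqcup K_2$ in $G$, a contradiction.
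\end{proof}

\subsubsection{Bounding the number of edges of \texorpdfstring{$G$}{G}}

By Lemma~\ref{lem:maximum} and the Tutte--Berge formula, there is a set $U\subseteq V(G^*)$ such that
\[
|M|=|U|+\sum_Q\lfloor v(Q)/2\rfloor,
\]
where $Q$ ranges over the components of $G^*-U$. Put $A=W\cup U$. The graphs $G^*-U$ and $G-A$ have the same vertices, and differ only in edges with both ends in $B$. Partition their vertex set into three parts:
\begin{itemize}
\item $Y$, the vertices that are not isolated in $G^*-U$;
\item $L$, the vertices that are isolated in $G-A$ and have degree at most $2$ in $G$;
\item $X$, all remaining vertices.
\end{itemize}
Since $q\le3\lfloor q/2\rfloor$ for every integer $q\ge2$, we have $|Y|\le3(|M|-|U|)$. Together with~\eqref{eq:budget}, this gives
\begin{equation}\label{eq:main}
3|A|+|Y|\le 3e(F).
\end{equation}

\begin{lemma}\label{lem:X}
$|X|\le2|A|$.
\end{lemma}

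\begin{proof}
Let $C$ be the vertex set of a component of $G-A$ that meets $X$. We claim that at least $|C\cap X|+2$ vertices of $A$ have a neighbor in $C$. If $C$ is a single vertex, then this vertex is not in $L$, so it has degree at least $3$, as required.

Suppose that $|C|\ge2$. Every vertex of $C\cap X$ is isolated in $G^*-U$ but not in $G-A$, so it lies on an edge with both ends in $C\cap B$. Thus $C\cap X\subseteq B$ and $|C\cap B|\ge2$. Each $v_T\in C\cap B$ has a neighbor in $V(T)\cap W$, because $v(T)\ge3$. If moreover $v_T\in X$, then its neighbor $u_T$ lies in $U$, because $u_Tv_T$ is an edge of $G^*$. The trees are disjoint, as are $W$ and $U$, so all these neighbors are distinct. There are $|C\cap B|+|C\cap X|\ge 2+|C\cap X|$ of them, which proves the claim.

Let $r$ be the number of components of $G-A$ that meet $X$, and contract each of them to a vertex. The adjacencies between these $r$ vertices and $A$ form a simple bipartite planar graph, which by the claim has at least $|X|+2r$ edges. Hence $|X|+2r\le2(|A|+r)$.
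\end{proof}

The set $L$ is independent and $G$ has an edge, so $G-L$ has at least one vertex. By planarity, Lemma~\ref{lem:X}, and~\eqref{eq:main},
\[
e(G-L)<3\bigl(|A|+|X|+|Y|\bigr)\le3\bigl(3|A|+|Y|\bigr)\le 9e(F).
\]

It remains to count the edges meeting $L$, each of which has its other end in $A$. At most $k_1|A|$ vertices of $L$ have degree $1$. The distinct neighborhoods of the degree $2$ vertices of $L$ are the edges of a simple graph on $A$, which is planar because $G$ contains a subdivision of it. There are thus at most $3|A|$ such neighborhoods, and at most $3k_2|A|$ such vertices. So at most $(k_1+6k_2)|A|$ edges meet $L$. Since $|A|\le e(F)$ by~\eqref{eq:main}, we obtain
\[
e(G)<9e(F)+(k_1+6k_2)e(F)=c\,e(F).
\]
This completes the proof of Theorem~\ref{thm:general}.\qed

\section{Proof of Theorem~\ref{thm:twinfree}}\label{sec:twinfree}

Take $k_1=k_2=1$, so that $c=16$. The planar graphs without twins of degree $1$ or $2$ are exactly the members of $\mathcal{G}_{1,1}$, so Theorem~\ref{thm:general} gives the lower bound. By Claim~\ref{claim:upper}, it remains to check that $G_m$ is twin-free. A vertex of $D$ has no twin, since it has a neighbor of degree $1$. The new vertices have pairwise distinct neighborhoods contained in $V(D)$, and the vertices of the separate $K_4$ have pairwise distinct neighborhoods disjoint from $V(D)$.\qed

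\section{Conclusion}\label{sec:conclusion}

By Corollary~\ref{cor:mindeg}, every plane-saturated subgraph of a maximal planar graph on $n\ge4$ vertices has more than $(n-2)/3$ edges. Bar\'at, Bl\'azsik, Keszegh, and Zheng~\cite{BBKZ} construct infinitely many maximal planar graphs with a plane-saturated subgraph of at most $(n+82)/3$ edges. The infimum of $\psr(G)$ over maximal planar graphs is therefore exactly $1/9$.

Clifton and Salia also ask for the infimum of $e(H)/e(G)$ when the plane-saturated subgraph $H$ is spanning and has no isolated vertices. They show that it lies between $1/6$ and $1/5$. Our argument uses saturation only for pairs of isolated vertices, so it does not narrow this gap.

\end{document}
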